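\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\Sg}{\mathbb{S}_g}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\br}[1]{\left(#1\right)}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}
\title[Cubic graphs on surfaces of growing genus]{Cubic graphs and triangulations on orientable surfaces of growing genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the vertex-labelled cubic multigraphs on $2n$ vertices that embed in an orientable surface whose genus $g$ grows with $n$. We obtain an asymptotic formula for every sublinear $g$, and show that the same formula is correct up to a bounded factor whenever $\limsup g/n<1/2$. The results hold for simple graphs and for weighted multigraphs as well. It follows that, among sublinear genera, the known formula for fixed genus stays valid precisely when $g=o(n^{1/3})$. On the way we determine the asymptotic number of rooted triangulations for $g\to\infty$ and $\limsup g/n<1/2$.
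\end{abstract}
\maketitle

\section{Introduction}

Maps and graphs on a \emph{fixed} surface are by now well understood. Tutte \cite{tutte} counted planar triangulations, and Bender and Canfield \cite{BC} and Gao \cite{gao93} treated many families of maps of higher genus. Graphs of fixed genus were counted by Chapuy et al.\ \cite{CFGMN} and by Bender and Gao \cite{BG}. For \emph{cubic} graphs and multigraphs, the planar case is due to \cite{BKLM,KL,NRaR,NRR}. Fang, Kang, Mo{\ss}hammer, and Spr\"ussel \cite{FKMS} proved that, for fixed $g$, the number of those with $2n$ labelled vertices that embed in the orientable surface $\Sg$ of genus $g$ is
\begin{equation}\label{eq:fixed}
\br{1+O(n^{-1/4})}d_g\,n^{5g/2-7/2}\gamma^{2n}(2n)!\,.
\end{equation}

Much less is known when the genus \emph{grows}. McDiarmid and Saller \cite{MS1} found the growth constant of general graphs for $g=o(n/\log^3n)$, and estimated their number up to an exponential factor for $g=O(n)$. Sparse random graphs of non-constant genus were studied in \cite{DKMS}. For the number $\tau(n,g)$ of rooted triangulations of $\Sg$ with $2n$ faces, Budzinski and Louf \cite{BL} gave an estimate up to a factor $e^{o(n)}$, and Gao \cite{gao24} gave an asymptotic formula in a range where $n-2g$ is of order $\log n$. Elvey Price, Fang, Louf, and Wallner \cite{EFLW} obtained bivariate asymptotics for maps with one face and conjectured an analogue for $\tau(n,g)$. To our knowledge, no asymptotic formula is available for cubic graphs of unbounded sublinear genus. We provide one, and we find the order of magnitude for linear genus.

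\subsection{Main results}

Let $m_g(n)$, $w_g(n)$, and $s_g(n)$ count the vertex-labelled cubic multigraphs, the cubic multigraphs weighted by the compensation factor of \cite{JKLP}, and the simple cubic graphs, all with $2n$ vertices and embeddable on $\Sg$. We treat the three models together. We write $a_g(n)$ for any of these numbers and put $\varepsilon=1,0,-1$, respectively. Let $G_g(v)=\sum_{n\ge0}a_g(n)v^n/(2n)!$.

For $0<t\le1/4$ let
\begin{equation}\label{eq:A}
A(t)=\int_t^{1/4}\frac{(1-4y)^{3/2}}{6y^2}\dd y
=\frac{(1+8t)\sqrt{1-4t}}{6t}-\log\frac{1+\sqrt{1-4t}}{1-\sqrt{1-4t}}\,,
\end{equation}
and let $v(t)$ be the unique solution in $[0,1/5]$ of
\begin{equation}\label{eq:v}
\frac{v}{\br{1-2\varepsilon v+\frac14\varepsilon^2v^2}^{3/2}}
=\frac{t(1-t)^3}{\br{1+2t-\frac{19}{4}t^2+2t^3}^{3/2}}\,.
\end{equation}
Put $\rho=v(1/4)$. The constant $\gamma$ in \eqref{eq:fixed} is $\rho^{-1/2}$, which is approximately $3.986$, $3.606$, and $3.133$ in the three models. (The 2016 preprint of \cite{FKMS} gives $3.973$ for the first value; ours agrees with \cite{NRR}.)

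Define a function $\phi$ by $\phi(\log v(t))=-\log A(t)$. We shall see that for $0<g<n/2$ there is a unique $t\in(0,1/4)$ for which $r=v(t)$ satisfies
\begin{equation}\label{eq:saddle}
2g\,\phi'(\log r)=n.
\end{equation}
With these values of $t$ and $r$, set
\begin{equation}\label{eq:Omega}
\Omega(n,g)=\frac{\Gamma(2g-5/2)}{2\pi^2\sqrt{2g\,\phi''(\log r)}}\;\frac{t}{(1-4t)^{5/4}}\;A(t)^{5/2-2g}\,r^{-n}.
\end{equation}

\begin{thm}\label{main1}
Let $g=g(n)\to\infty$.
\begin{enumerate}
\item If $g=o(n)$, then
\[a_g(n)=(1+o(1))\,\tfrac12G_0(\rho)\,\Omega(n,g)\,(2n)!\,.\]
\item If $\limsup g/n<1/2$, then $a_g(n)=\Theta\big(\Omega(n,g)\,(2n)!\big)$.
\end{enumerate}
\end{thm}

Here $G_0(\rho)$ is a finite constant determined by the planar graphs. The bound $1/2$ is the natural one, as a connected cubic multigraph on $2n$ vertices has genus at most $(n+1)/2$. We do not determine the bounded factor in (ii), and we do not treat $g/n\to1/2$.

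The second result locates the point at which \eqref{eq:fixed} breaks down.

\begin{thm}\label{main2}
Let $d_g$ be as in \eqref{eq:fixed}. There is an explicit constant $c_\varepsilon>0$ such that, for $g=o(n)$,
\[a_g(n)=d_g\,n^{5g/2-7/2}\gamma^{2n}(2n)!\,\exp\br{-c_\varepsilon\frac{g^{3/2}}{n^{1/2}}+O\br{\frac{g^2}{n}}+o(1)}.\]
In particular, the last factor tends to $1$ if and only if $g=o(n^{1/3})$.
\end{thm}

For triangulations, in which loops and multiple edges are allowed, we obtain an asymptotic formula for linear genus too.

\begin{thm}\label{main3}
Define $\widehat\Omega(n,g)$ by \eqref{eq:saddle} and \eqref{eq:Omega}, with $t(1+8t)^{-3/2}$ in place of $v(t)$. If $g\to\infty$ and $\limsup g/n<1/2$, then
\[\tau(n,g)=(1+o(1))\,6n\,\widehat\Omega(n,g).\]
\end{thm}

The extended abstract \cite{GK} announces a formula $\tau(n,g)\sim(g!)^2\alpha(\theta)\beta(\theta)^n\gamma(\theta)^{2g}$ with $\theta=g/n$. Theorem~\ref{main3} is not compatible with it: for fixed $\theta$ our formula has an additional factor $g^{-7/2}$. We make no use of \cite{GK}.

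Finally, the structural theorem of \cite{FKMS} extends to the same range. See \cite{MS2} for a related statement on general graphs.

\begin{thm}\label{main4}
Let $g\to\infty$ and $\limsup g/n<1/2$. In each of the three models, with probability $1-o(1)$, a random graph counted by $a_g(n)$ consists of one component of genus exactly $g$ and of planar components.
\end{thm}

\subsection{Proof techniques}

As in \cite{gao93,CFGMN,FKMS}, we obtain both maps and graphs by inserting planar pieces into the edges of a \emph{core}. Two steps of that scheme have to be replaced when $g$ grows.

The first is singularity analysis, which gives no uniformity in $g$. We rewrite the recurrence of Goulden and Jackson \cite{GJ} in the variable $A$. Raising the genus then amounts to differentiating twice, up to a summable error in a suitable norm on Laplace transforms. Growth of the form $\Gamma(2g-5/2)A^{5/2-2g}$ is predicted by the instanton calculus for matrix models \cite{MSW}, where Borel--Laplace transforms are a standard tool. The constant in front is taken from known results on the Painlev\'e~I equation \cite{kapaev,GLM,GM}.

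The second is uniqueness of the embedding. The criteria of \cite{RV,ST} ask for a facewidth that grows with the genus, and we have no such bound when $g$ is close to linear. We show instead that a second embedding forces a small subgraph of large genus in the dual triangulation. The proof uses the classical link between left-right walks and the Laplacian modulo two \cite{RR,RS}. Such subgraphs are then excluded by cutting and filling, in the spirit of \cite{BGR,BL,louf}.

Section~\ref{prelim} introduces cores. Section~\ref{maps} counts them, proves Theorem~\ref{main3}, and deals with their embeddings. The results on graphs are derived in Section~\ref{graphs}. The analysis of the recurrence is deferred to the appendix.

\section{Preliminaries}\label{prelim}

A \emph{map} is a connected multigraph with a rotation system, or equivalently with a $2$-cell embedding in an oriented surface. The dual $M^*$ of a cubic map $M$ is a triangulation. A subgraph of a map inherits a rotation system, and its faces and its genus refer to that system. The genus of an abstract graph is the least $g$ for which it embeds in $\Sg$. It is additive over components, and an embedding of a connected graph in a surface of least genus is a $2$-cell embedding; see \cite{MT}.

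The \emph{size} of a cubic map or multigraph is half its number of vertices. In generating functions the variable marks the size, and each isomorphism class has weight $1/|\Aut|$, where automorphisms act on half-edges. This is the same as labelling the half-edges and dividing by the number of labellings. A multigraph with $k$ loops and double edges in total receives the additional \emph{weight} $(1+\varepsilon)^k$, where $0^0=1$. A component that is a triple edge receives instead the weight $6$, $1$, or $0$ in the three models. With these conventions, the multigraphs embeddable on $\Sg$ are counted by $G_g(v)$.

We write $\delta_z=z\frac{\mathrm d}{\mathrm dz}$, so that marking a half-edge corresponds to $6\delta_z$. A map with one marked half-edge is \emph{rooted}. Coefficientwise inequality is denoted by $\preceq$. The letters $c,C$ stand for positive constants that may change from line to line. By Pringsheim's theorem, a series with non-negative coefficients that continues analytically along $[0,R)$ converges there. We use this without further mention.

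\subsection{Topological operations: patches}

Let $M$ be a cubic map of genus $g\ge1$. For $U\subseteq V(M)$, let $d(U)$ be the number of edges with exactly one end in $U$, let $f(U)$ be the number of faces with all their vertices in $U$, and put
\[\beta(U)=f(U)-|U|/2.\]
Then $\beta(V(M))=2-2g$, the function $\beta$ is additive over the components of $M[U]$, and
\begin{equation}\label{eq:super}
\beta(U\cup U')+\beta(U\cap U')\ge\beta(U)+\beta(U').
\end{equation}
Suppose that $U\ne V(M)$ is non-empty and connected. A thin neighbourhood of $M[U]$, together with the faces counted by $f(U)$, is a connected surface with non-empty boundary. Its Euler characteristic is $\beta(U)+d(U)/2$. Hence $\beta(U)\ge0$ holds exactly when this surface is a disc and $d(U)\le2$. In that case we call $U$ a \emph{patch} if $d(U)=2$ (so $\beta(U)=0$), and a \emph{blob} if $d(U)=1$.

A patch can be replaced by a single edge running through its disc. The reverse operation is \emph{inserting} a patch into an edge. A \emph{core} is a cubic map of positive genus without patches.

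\begin{lem}\label{lem:core}
Let $M$ be a cubic map of genus $g\ge1$.
\begin{enumerate}
\item Every blob lies in a patch. Distinct maximal patches are disjoint and non-adjacent.
\item $M$ arises in exactly one way from a core of genus $g$ by inserting at most one patch into each edge. The inserted patches are the maximal patches of $M$.
\item If $M$ is a core, then no cycle of length $1$ or $2$ in $M^*$ is contractible. If $M^*$ is simple, then $M$ is $3$-edge-connected and hence a core.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $w$ be the neighbour of a blob $U$. There is no loop at $w$, since $M$ is not planar. Thus $U\cup\{w\}$ is a patch.

Suppose that two distinct maximal patches $U,U'$ meet or are adjacent. Every component of $U\cap U'$ sends an edge to $U\setminus U'$ and an edge to $U'\setminus U$, so $\beta(U\cap U')\le0$. By \eqref{eq:super}, the connected set $U\cup U'$ has $\beta\ge0$. By maximality it is neither a patch nor a blob, so it equals $V(M)$. As $\beta(V(M))\le0$, equality holds in \eqref{eq:super}. Thus every face has all its vertices in $U$ or all its vertices in $U'$. A face meeting the boundary of the disc of $U$ is of the second kind, and it contains a path through $U$ that joins the two edges leaving $U$. So $M[U']$ contains a subdivision of the map obtained by replacing $U$ with an edge. That map has genus $g$, whereas $M[U']$ lies in a disc, a contradiction.

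(ii) Let $M$ arise from a cubic map $K$ by inserting patches. For non-empty $U_0\subseteq V(K)$, let $U$ consist of $U_0$ and the patches inserted into edges incident with $U_0$. Then $\beta_M(U)=\beta_K(U_0)$, so $U$ is a patch of $M$ if and only if $U_0$ is a patch of $K$.

By (i) we can replace all maximal patches of $M$ by edges, and by this observation the result is a core. Conversely, let $M$ arise from a core $K$. By (i), a maximal patch of $M$ contains every inserted patch that it meets or is adjacent to. If it contained a vertex of $K$, it would therefore be a set $U$ as above, and $K$ would have a patch. So the maximal patches are the inserted ones.

(iii) Suppose that a cycle of length $\ell\le2$ in $M^*$ bounds a disc with $i$ inner vertices. The $2i+\ell-2$ triangles in the disc form a connected set $U\neq V(M)$ with $\beta(U)\ge1-\ell/2\ge0$. Hence $M$ has a patch. Finally, the dual of an edge cut with at most two edges contains a loop or a double edge.
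\end{proof}

\subsection{Two convolution bounds}

Put $f_h=|\Gamma(2h-5/2)|$. Since $\Gamma$ is log-convex on $(0,\infty)$, we have for $j\ge2$
\begin{align}
\sum_{k=1}^{j-1}\Gamma(k-\tfrac12)\Gamma(j-k-\tfrac12)&\le C\,\Gamma(j-\tfrac12),\label{eq:conv1}\\
\sum_{h=1}^{j-1}f_hf_{j-h}&\le Cf_j/j^2.\label{eq:conv2}
\end{align}
Indeed, each term in \eqref{eq:conv1} is at most the first one. In \eqref{eq:conv2} the outer terms are $O(f_j/j^2)$ and each other term is at most $f_2f_{j-2}=O(f_j/j^4)$.

\section{Maps and triangulations}\label{maps}

Let $F_g(z)$ and $K_g(x)$ be the generating functions of cubic maps and of cores of genus $g$. Let $T_g(z)=\sum_n\tau(n,g)z^n$, with the convention $\tau(0,0)=1$. Thus $T_g=6\delta_zF_g$ for $g\ge1$, and $T_0=1+6\delta_zF_0$. Throughout the paper the variables are tied together by
\[z=t(1+8t)^{-3/2},\qquad x=t(1-t)^3,\qquad u=1-4t,\qquad A=A(t).\]
From \eqref{eq:A} we get
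\begin{equation}\label{eq:Au}
A=\tfrac4{15}u^{5/2}\br{1+\tfrac{10}7u+\cdots},
\end{equation}
where the series converges for small $u$. For $|\arg A|<3\pi/4$ we write
\[\ang A=|A|\cos\big(\max\{0,|\arg A|-\pi/4\}\big).\]

\subsection{Counting triangulations}

The following proposition is proved in the appendix.

\begin{prop}\label{prop:F}
Each $F_g$ is analytic in $t\in[0,1/4)$, and
\begin{equation}\label{eq:small}
T_0=\frac1{2z}-\frac{(1+2t)(1+8t)}{2t},\qquad F_1=-\frac1{24}\log u.
\end{equation}
As functions of $A$, the quantities $t$, $u^{-5/4}$, and $F_g$ for $g\ge1$ extend holomorphically to $\C\setminus(-\infty,0]$. Let $\kappa=(2\pi^3)^{-1/2}$ and fix $A_{\max}>0$.
\begin{enumerate}
\item As $g\to\infty$, uniformly for $0<|A|\le A_{\max}$ and $|\arg A|\le2\pi/3$,
\[F_g=\Gamma(2g-\tfrac52)\br{\kappa\,t\,u^{-5/4}A^{5/2-2g}+o\br{\ang A^{2-2g}}}.\]
\item Fix $j\ge0$. Uniformly for $0<A\le A_{\max}$ and all $g\ge1$ with $\chi:=2g-2+j\ge1$,
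\[\delta_z^jF_g=O\br{\Gamma(\chi-\tfrac12)\,A^{-\chi}u^{j/2}}.\]
\end{enumerate}
\end{prop}

We have $|tu^{-5/4}A^{1/2}|\asymp1$ in the range of (i). In particular, for large $g$ and $0<A\le A_{\max}$,
\begin{equation}\label{eq:Forder}
F_g\asymp\Gamma(2g-\tfrac52)A^{2-2g}.
\end{equation}

Let $P(z)-1$ be the generating function of the patches that can be inserted into a directed edge.

\begin{lem}\label{lem:KF}
We have $P(z)=(1-t)\sqrt{1+8t}$. Hence $zP(z)^3=x$, and $K_g(x)=F_g(z)$ for $g\ge1$.
\end{lem}

\begin{proof}
Cutting the root edge of a rooted planar cubic map gives a patch or an ordered pair of blobs. A blob is either a vertex with a loop, or is obtained by subdividing the root edge of a rooted planar cubic map. So blobs are counted by $z^{1/2}T_0$, and \eqref{eq:small} gives
\[P=T_0-zT_0^2=\frac{1-(1-2zT_0)^2}{4z}=\frac1{4z}\br{1-\frac{(1+2t)^2}{1+8t}}=(1-t)\sqrt{1+8t}.\]
A core of size $m$ has $3m$ edges, so Lemma~\ref{lem:core}(ii) yields $F_g(z)=K_g(zP(z)^3)$.
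\end{proof}

We extract coefficients in a form that serves both maps and graphs. Call a series $\psi(v)=v+\cdots$ \emph{admissible} if its coefficients are non-negative, two consecutive ones are positive, and $\psi(v(t))=t(1-t)^3$ for a function $v(t)$ that is analytic on $[0,1/4]$ and satisfies
\[v(0)=0,\qquad v'>0\text{ on }[0,1/4),\qquad v'(1/4)=0\ne v''(1/4).\]
We then define $\rho$, $\phi$, $r$, and $\Omega$ from $v(t)$ as in the introduction.

\begin{lem}\label{lem:saddle}
Let $\psi$ be admissible. Then $\phi''>0$, and \eqref{eq:saddle} has a unique solution for $0<g<n/2$. Suppose that $g\to\infty$ and $\limsup g/n<1/2$. Then, at this solution, $t$ is bounded away from $0$ and
\begin{equation}\label{eq:orders}
u\asymp(g/n)^{1/2},\qquad r^n\Omega(n,g)\asymp K_g(x)\,u\,n^{-1/2}.
\end{equation}
If $Q$ is a series with non-negative coefficients, $Q(0)>0$, and $Q(\rho)<\infty$, then
\[[v^n]\,Q(v)K_g(\psi(v))=(1+o(1))\,Q(r)\,\Omega(n,g).\]
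\end{lem}

\begin{proof}
Write $-\log A=\phi_*(\log x)$, so that $\phi_*'>0$. By \eqref{eq:Forder}, $\phi_*$ is the pointwise limit of the functions $\frac1{2g}\log(K_g(x)/f_g)$, which are convex in $\log x$. The function $\log\psi(e^\xi)$ has positive second derivative. Hence so does $\phi(\xi)=\phi_*(\log\psi(e^\xi))$.

Since $\zeta=\log(\rho/v)$ has a double zero at $u=0$, \eqref{eq:Au} gives a convergent expansion
\begin{equation}\label{eq:Azeta}
A=A_0\,\zeta^{5/4}\br{1+b\,\zeta^{1/2}+\cdots},\qquad A_0>0,
\end{equation}
in powers of $\zeta^{1/2}$. Thus $\phi'\sim5/(4\zeta)$ and $\phi''\sim5/(4\zeta^2)$ as $\zeta\to0$, while $\phi'\to1$ as $t\to0$. So \eqref{eq:saddle} has a unique solution, and $t$ is bounded away from $0$. Put $\eta=\log(\rho/r)$ and $\sigma^2=2g\phi''(\log r)$. Then $\eta\asymp u^2\asymp g/n$ and $\sigma\asymp\sqrt g/\eta$. Proposition~\ref{prop:F}(i) gives $r^n\Omega\sim K_g(x)/(\sqrt{2\pi}\,\sigma)$, which implies \eqref{eq:orders}.

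Let $k(y)=K_g(\psi(re^{iy}))/K_g(x)$. By Cauchy's formula it remains to show that
\begin{equation}\label{eq:integral}
\int_{-\pi}^\pi\frac{Q(re^{iy})}{Q(r)}\,k(y)e^{-iny}\dd y\sim\frac{\sqrt{2\pi}}{\sigma}\,.
\end{equation}
The quotient in the integrand has modulus at most $1$, and it tends to $1$ as $y\to0$, uniformly in $r$. We may assume that $\eta$ converges. We split the integral into three ranges.

First let $|y|\le c\eta$, for a small constant $c$. Here $A$ is analytic in $y$, $|\arg A|\le\pi/4$, and $\phi'''=O(\eta^{-3})$. The identity $K_g(\psi(v))=F_g$ persists by analytic continuation. Proposition~\ref{prop:F}(i) and \eqref{eq:saddle} give
\[k(y)e^{-iny}=(1+o(1))\exp\br{-\sigma^2y^2/2+O(g|y|^3/\eta^3)+O(|y|/\eta)}.\]
For small $c$ the cubic term is at most $\sigma^2y^2/4$. As $\sigma\eta\to\infty$, dominated convergence shows that this range contributes $(1+o(1))\sqrt{2\pi}/\sigma$.

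Next let $y_0\le|y|\le\pi$, for any fixed $y_0>0$. Then $|\psi(re^{iy})|\le(1-c')x$ for some $c'>0$. Let $\tilde A$ be the value of $A$ at $(1-c')x$. The ratio $A(t)/\tilde A$ is $O(\eta)$ and is bounded away from $1$. Since $K_g$ has non-negative coefficients, \eqref{eq:Forder} gives $k(y)=O((A(t)/\tilde A)^{2g-2})=o(1/\sigma)$.

The range $c\eta\le|y|\le y_0$ is needed only if $\eta\to0$. We apply \eqref{eq:Azeta} with $\zeta=\eta-iy$. If $y_0$ is small, then
\[|\arg A|\le\tfrac54|\arg\zeta|+\tfrac\pi{24}\le\min\left\{\tfrac{2\pi}3,\ |\arg\zeta|+\tfrac\pi4\right\}.\]
Hence $\ang A\ge|A|\eta/|\zeta|$. If $y_0$ is small in terms of $c$, this is at least $A(t)(|\zeta|/\eta)^{1/5}$. Proposition~\ref{prop:F}(i) now gives $k(y)=O((1+y^2/\eta^2)^{-(g-1)/5})$. So this range contributes $O(\eta e^{-c''g})=o(1/\sigma)$, and \eqref{eq:integral} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
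By Lemma~\ref{lem:KF}, the series $zP(z)^3=z+9z^2+\cdots$ is admissible, with parametrisation $t(1+8t)^{-3/2}$. As $\tau(n,g)=6n[z^n]K_g(zP(z)^3)$, Lemma~\ref{lem:saddle} with $Q=1$ gives the result.
\end{proof}

\subsection{Unique embeddings}

Call a cubic map $K$ of genus $g\ge2$ \emph{rigid} if $K^*$ is simple and the only rotation systems of genus at most $g$ on its graph are $K$ and its mirror image. Let $X_L=X_L(K)$ be the number of non-contractible cycles of length at most $L$ in $K^*$. An \emph{$h$-cluster} is a connected subgraph of $K^*$ with one face, genus $h$, and at most $12h$ edges.

\begin{prop}\label{prop:rigid}
Let $K$ be a cubic map of size $m$ and genus $g\ge2$ with simple dual. If $K$ is not rigid, then $K^*$ contains an $h$-cluster with $1\le h\le g$ and $h\le 6m/L+X_L$ for all $L\ge1$.
\end{prop}

\begin{proof}
The graph of $K$ is $3$-edge-connected and has more than two vertices, so it is simple. Let $K'$ be a rotation system that violates rigidity. It arises by reversing the rotations on a set $U$ with $\emptyset\ne U\ne V(K)$, and it has at least as many faces as $K$. Let $E_U$ be the set of edges leaving $U$. Their duals form a non-empty subgraph $H$ of $K^*$ without isolated vertices. Suppose that the component $H_i$ of $H$ has $n_i$ vertices and genus $g_i$, and that its Laplacian matrix has rank $r_i$ over $\F_2$. As $H_i$ is simple, $r_i\ge1$.

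\begin{claim}\label{claim:genus}
There is an $i$ with $2g_i\ge r_i$.
\end{claim}

As a ribbon graph, $K'$ is obtained from $K$ by giving each edge of $E_U$ a half-twist. The faces that avoid $E_U$ are unaffected. The other faces are the vertices of $H$, and $E_U$ cuts their boundaries into arcs, one for each corner of $H$. An edge of $H$ has four corners next to it, and the twist joins each of them to the diagonally opposite one. Let $z_i$ be the number of classes into which this relation divides the corners of $H_i$. Passing from $K$ to $K'$ changes the number of faces by $\sum_i(z_i-n_i)\ge0$. So it suffices to prove
\begin{equation}\label{eq:zigzag}
z_i\le n_i-r_i+2g_i.
\end{equation}

Consider the $z_i$-dimensional space of $\F_2$-valued functions on the corners of $H_i$ that are constant on classes. Given such a function, let $a_e$ be the sum of its two values at one end of the edge $e$. This is also the sum at the other end, and the sum along either side of $e$. So $a$ sums to zero around every vertex and around every face of $H_i$; that is, $a$ is a cycle and a cocycle. Moreover $a=0$ only for the constant functions. The cohomology class of $a$ lies in a space of dimension $2g_i$. If the class vanishes, then $a$ is the coboundary of a vector in the kernel of the Laplacian, and these coboundaries form a space of dimension $n_i-r_i-1$. This proves \eqref{eq:zigzag}.

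\begin{claim}\label{claim:rank}
For all $L\ge1$ we have $\sum_ir_i\le6m/L+X_L$.
\end{claim}

Let $\omega$ and $\omega'$ be the intersection forms of $K$ and $K'$ on the cycle space of their common graph over $\F_2$. Their radicals $B$ and $B'$ are spanned by the face boundaries, so $\dim B'\ge\dim B$. Two elements $a,b$ of the cycle space meet in disjoint paths and cycles, and $\omega(a,b)$ counts the paths along which they cross. Reversing the rotation at an end of such a path exchanges crossing and touching. Reversing it elsewhere has no effect. Therefore, modulo $2$,
\[\Lambda(a,b):=\omega(a,b)+\omega'(a,b)=\sum_{w\in U}\deg_{a\cap b}(w)=|a\cap b\cap E_U|.\]
On the face boundaries of $K$, the matrix of $\Lambda$ is the Laplacian of $H$, padded with zeros. So $\Lambda|_B$ has rank $\sum r_i$. Its radical contains $B\cap B'$, whence
\[\sum_ir_i\le\dim B-\dim(B\cap B')\le\dim B'/(B\cap B').\]
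The right-hand side is the dimension of the span of the faces of $K'$ in $H_1(\Sg;\F_2)$. At most $6m/L$ of these faces are longer than $L$. Each of the others is homotopic to a closed walk of length at most $L$ in $K^*$, found by choosing an end of each edge that it crosses. Its class is thus a sum of classes of cycles counted by $X_L$. This proves Claim~\ref{claim:rank}.

\medskip

Take $i$ as in Claim~\ref{claim:genus} and put $h=\lceil r_i/2\rceil$. Then $1\le h\le g_i\le g$ and $h\le6m/L+X_L$. Choose $r_i$ vertices of $H_i$ whose rows span the row space of the Laplacian. No column is zero, because $H_i$ is simple. So every vertex of $H_i$ is chosen or adjacent to a chosen vertex. As in \cite{DM}, we can then connect the chosen vertices one at a time by paths of length at most three. This gives a tree $J_0\subseteq H_i$ with at most $3r_i\le6h$ edges that contains all of them.

Extend $J_0$ to a spanning tree of $H_i$ by attaching the remaining vertices as leaves. The intersection matrix of the fundamental cycles is alternating and has rank $2g_i\ge2h$. It therefore has a non-singular principal submatrix of order $2h$. Add the corresponding $2h$ fundamental cycles to $J_0$; each brings at most three new edges. The resulting graph is connected and has at most $12h$ edges. Its cycle space has dimension $2h$ and a non-degenerate intersection form, so it is an $h$-cluster.
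\end{proof}

\subsection{Random cores}

Fix $t_0>0$ and let $t\in[t_0,1/4)$. In this subsection $K$ is a random core of genus $g$, where a core of size $m$ has probability $x^m/(|\Aut K|\,K_g(x))$. Constants may depend on $t_0$.

Let $J$ be a multigraph with a rotation system and without isolated vertices. A \emph{copy} of $J$ is a rotation-preserving isomorphism onto a subgraph of $K^*$. Cutting along a copy leaves surfaces with holes, one hole for each face of $J$. The \emph{type} of the copy records which holes lie on the same surface, and the genera of these surfaces.

\begin{lem}\label{lem:cut}
Let $J$ have $e$ edges, and fix a type whose $i$-th surface has genus $g_i$ and $b_i$ holes. The expected number of copies of $J$ of this type is at most
\[\frac{C^e}{F_g(z)}\prod_i\delta_z^{b_i}F_{g_i}(z).\]
\end{lem}

\begin{proof}
Given a core of size $m$ with a copy of $J$, insert patches in all possible ways into the $3m-e$ edges that are not dual to edges of the copy. The resulting maps have total weight $z^mP(z)^{3m-e}=x^mP(z)^{-e}$. Each of their duals contains a copy of $J$ of the same type. By Lemma~\ref{lem:core}(ii), such a map and copy determine the core and the original copy.

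Cut the dual along the copy. Fill each hole by joining a new vertex to all its corners, and mark the side of a new triangle that runs along a prescribed edge of the hole. This adds $2e$ triangles and is injective. It produces triangulations of genera $g_i$ with $b_i$ marks. The total weight of cores with a copy is thus at most $(P(z)/z)^e\prod_i(6\delta_z)^{b_i}F_{g_i}$. Finally, $\sum b_i\le2e$ and $P(z)/z$ is bounded.
\end{proof}

\begin{lem}\label{lem:moments}
The following hold for large $g$.
\begin{enumerate}
\item For fixed $L$ we have $\E X_L=O(u)$.
\item There is a $c_0>0$ such that, with probability $1-O(A/g)$, there is no $h$-cluster with $1\le h\le\min\{g,c_0g/A\}$.
\item If $t$ is bounded away from $1/4$, then $\E X_6^j=O(1)$ for each fixed $j$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we combine Lemma~\ref{lem:cut} with Proposition~\ref{prop:F}(ii) and \eqref{eq:Forder}.

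(i) Distinguishing non-separating and separating cycles and using \eqref{eq:conv1}, we get
\[\E X_L\le\frac{C^L}{F_g}\Big(\delta_z^2F_{g-1}+\sum_{h=1}^{g-1}\delta_zF_h\,\delta_zF_{g-h}\Big)=O(u).\]

(ii) An $h$-cluster consists of a plane tree with at most $12h$ edges and of $4h$ further half-edges that are matched in pairs. So there are at most $(Ch^2)^h$ isomorphism classes, and the expected number of $h$-clusters is at most $(Ch^2)^h\delta_zF_{g-h}/F_g$. For $h<g$ we have $\Gamma(2g-\frac52)/\Gamma(2g-2h-\frac32)\ge(cg)^{2h-1}$, which gives the bound $(C_1hA/g)^{2h-1}$. For $h=g$ we use that $\delta_zF_0$ is bounded, by \eqref{eq:small}, and obtain $(C_1A)^{2g-2}$. Put $c_0=1/(2C_1)$. In the stated range both bounds are at most $(C_1hA/g)2^{1-h}$, and we sum over $h$.

(iii) Up to a constant factor, $X_6^j$ is at most the number of subgraphs that are unions of at most $j$ non-contractible cycles of length at most $6$. There are boundedly many choices for such a graph $J$ and for the grouping of its holes. Put $\chi_i=2g_i-2+b_i$, and let $\chi$ be the sum of the positive $\chi_i$. A surface with $\chi_i\le0$ is a disc or an annulus, and contributes a bounded factor in Lemma~\ref{lem:cut}. Any other surface contributes $O(\Gamma(\chi_i-\frac12)A^{-\chi_i})$. For $g_i=0$ this holds because $F_0$ is analytic at $t$.

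Let $\Sigma$ be the union of a thin neighbourhood of $J$ with the discs among these surfaces. Each component of $\Sigma$ contains a non-contractible cycle, so the Euler characteristic of $\Sigma$ lies between $-6j$ and $0$. It equals $2-2g+\chi$, and thus $2g-2-6j\le\chi\le2g-2$. Summing over the genera by repeated use of \eqref{eq:conv1}, and noting that $A\asymp1$, we obtain $\E X_6^j=O(\Gamma(2g-\frac52)A^{2-2g}/F_g)=O(1)$.
\end{proof}

\begin{prop}\label{prop:random}
Let $g\to\infty$ and $t\to t_\infty\in(0,1/4]$.
\begin{enumerate}
\item If $t_\infty=1/4$, then $K$ is rigid with probability $1-O(u)$.
\item If $t_\infty<1/4$, then $K$ is rigid with probability bounded away from $0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{lem:core}(iii), $K^*$ is simple unless $X_2\ge1$, which has probability $O(u)$. Since $A\to0$, Lemma~\ref{lem:moments}(ii) covers all $h\le g$. As $A=O(u)$, Proposition~\ref{prop:rigid} completes the proof.

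(ii) The size $m$ of $K$ satisfies $\E m\le\delta_zF_g/F_g=O(g)$. By Proposition~\ref{prop:rigid} and Lemma~\ref{lem:moments}(i) and (ii), for fixed $L$ the probability that $K^*$ is simple while $K$ is not rigid is at most
\[O(1/g)+\Prob(6m/L+X_L>cg)\le C/L+o(1).\]
Here $C$ does not depend on $L$, so this probability tends to $0$. It remains to bound $\Prob(K^*\text{ is simple})$ from below.

Choose an integer $y$ such that $\Prob(X_2\le y)\ge1/2$ for all large $g$. If $X_2(K)\le y$, then at most $2y$ edges of $K^*$ are loops or belong to double edges. Subdivide each of them twice, which makes the graph simple. Into every face that now has length $\ell>3$, put a wheel with $\ell$ spokes, and join the $i$-th vertex of its rim to the $i$-th and $(i+1)$-th corners of the face. The result is a simple triangulation, dual to a core $\tilde K$ of genus $g$ and size $m+O(1)$.

Each of the at most $6y$ edges created by subdivision lies on a non-contractible cycle of length at most $6$. Once these edges are specified, only boundedly many possibilities remain for the wheels, and hence for $K$. Therefore
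\[\tfrac12\le C\,\E\big[(1+X_6)^{6y}\,\mathbf 1_{K^*\text{ is simple}}\big].\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}(iii) now give the required bound.
\end{proof}

\section{Cubic graphs}\label{graphs}

Let $C_g(v)$ be the generating function of the connected cubic multigraphs of genus exactly $g$, with the weights of Section~\ref{prelim}.

\subsection{Networks}

A \emph{network} is a connected cubic multigraph with an ordered pair of unmatched half-edges, its \emph{legs}, that is planar when the legs are joined. Thus networks are the graphs underlying patches. The weight of a network accounts for its loops and double edges with the legs left unjoined. Let $N(v)-1$ be the generating function of networks. From now on,
\[\psi(v)=vN(v)^3.\]

\begin{lem}\label{lem:network}
The series $\psi$ is admissible, with $v(t)$ given by \eqref{eq:v}. Moreover $\psi'(\rho)<\infty$, $\psi''(\rho)=\infty$, and $G_0'(\rho)<\infty$.
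\end{lem}

\begin{proof}
We use the decomposition of Bodirsky et al.\ \cite[Section~3]{BKLM}; see also \cite[Section~2]{NRR}, and \cite{KL,NRaR} for multigraphs. Every network is of exactly one of four kinds:
\begin{itemize}
\item[$L$:] both legs are at the same vertex;
\item[$S$:] a bridge separates the legs;
\item[$\Pi$:] the legs are at two vertices joined by two parallel edges or networks;
\item[$H$:] it arises from a $3$-connected planar cubic graph by cutting one edge and inserting networks into some of the others.
\end{itemize}
By Tutte \cite{tutte}, the $3$-connected planar cubic graphs with a directed root edge are counted by $\frac12(t(1-2t)-x)$, where $x=t(1-t)^3$ marks the size. Defining $t$ by $\psi=t(1-t)^3$, we get
\begin{align*}
N-1&=L+S+\Pi+H,& S&=(N-1)(N-1-S),\\
L&=\tfrac v2(N+\varepsilon+\varepsilon L)+\tfrac12L^2,&
\Pi&=\tfrac v2(N^2+\varepsilon),\qquad H=\frac{t(1-2t)-\psi}{2N}.
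\end{align*}
For $\varepsilon=-1$ this is the system of \cite{BKLM,NRR}. The three terms containing $\varepsilon$ adjust the weight in the three cases where a loop or a double edge is created: the neighbour of the vertex with two legs carries a loop, or is joined to a network of kind $L$, or both parallel parts are edges.

Eliminating $S$, $\Pi$, and $H$ gives $\br{1+\frac12t(1-2t)}/N=1-L-\frac12\varepsilon v$. We square this and use the equation for $L$. The result is $N^2q(v)=p(t)$, where
\[q(v)=1-2\varepsilon v+\tfrac14\varepsilon^2v^2,\qquad p(t)=1+2t-\tfrac{19}4t^2+2t^3.\]
Together with $vN^3=t(1-t)^3$, this is \eqref{eq:v}. Since $p'(t)=(1-4t)(2-\frac32t)$, logarithmic differentiation of \eqref{eq:v} gives
\begin{equation}\label{eq:dv}
\frac{1+\varepsilon v-\frac12\varepsilon^2v^2}{q(v)}\cdot\frac{\mathrm d\log v}{\mathrm dt}
=\frac{(1-4t)(4-4t+2t^2-t^3)}{4t(1-t)p(t)}.
\end{equation}
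The left-hand side of \eqref{eq:v} has positive derivative on $[0,1/5]$. At $1/5$ it exceeds $54/79^{3/2}$, the value of the right-hand side at $t=1/4$. So $v(t)$ is well defined and, by \eqref{eq:dv}, has the required properties. Networks of size two and three arise from $K_4$ and the prism, so the coefficients of $v^3$ and $v^4$ in $\psi$ are positive. Hence $\psi$ is admissible.

By \eqref{eq:dv},
\[\frac{v\psi'(v)}{\psi(v)}=\frac{4p(t)}{4-4t+2t^2-t^3}\cdot\frac{1+\varepsilon v-\frac12\varepsilon^2v^2}{q(v)}.\]
At $t=1/4$ this is finite and has non-zero derivative in $t$, while $v'(1/4)=0$. Thus $\psi'(\rho)<\infty=\psi''(\rho)$.

A connected planar cubic multigraph of size $n$ has at least $n$ edges that are not bridges, and cutting one of them gives a network. So $\delta_vC_0\preceq C\cdot N$. As $N(\rho)<\infty$ and $G_0=\exp C_0$, we obtain $G_0'(\rho)<\infty$.
\end{proof}

\subsection{From maps to graphs}

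Let $R_g(x)$ be the generating function of the rigid cores of genus $g$.

\begin{prop}\label{prop:sandwich}
We have $C_g(v)\preceq\frac12K_g(\psi(v))$ for $g\ge1$, and $\frac12R_g(\psi(v))\preceq C_g(v)$ for $g\ge2$.
\end{prop}

\begin{proof}
The series $K_g(\psi(v))$ counts \emph{decorated cores}: cores with networks inserted into some of their edges, weighted by the product of the weights of the networks. We work with labelled half-edges.

Let $G$ be connected of genus $g$. Embed it in $\Sg$ so that the two edges of each double edge run side by side. This is a $2$-cell embedding. Every double edge forms a patch and every loop forms a blob, so all of them lie in maximal patches. Lemma~\ref{lem:core}(ii) thus yields a decorated core with underlying graph $G$ and the same weight as $G$. Its mirror image is a second one. This proves the first inequality.

Now let $G$ underlie a decorated core whose core $K$ is rigid. As $K$ is simple, the two weights agree. The graph $G$ embeds in $\Sg$ and contains a subdivision of the graph of $K$, so its genus is $g$.

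Call two vertices of $G$ equivalent if no set of at most two edges separates them. As $K$ is $3$-edge-connected, $V(K)$ is a class, and every other class lies within one network. Suppose that a second decorated rigid core gives $G$ and has one of these other classes as its set of core vertices. The subdivision of this second core leaves the network along at most one path. So the network with its legs joined contains a non-planar graph, which is impossible. Hence $G$ determines $V(K)$, and with it the networks and the graph of $K$. By rigidity only two rotation systems are possible. This proves the second inequality.
\end{proof}

\subsection{Asymptotics}

From here on, $g\to\infty$ and $\limsup g/n<1/2$. The parameters $t$, $r$, $x=\psi(r)$, $u$, and $A$ are those given by \eqref{eq:saddle}. The next lemma carries Proposition~\ref{prop:random} over to graphs of size exactly $n$.

\begin{lem}\label{lem:transfer}
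Let $E$ be a series, possibly depending on $n$, with $0\preceq E\preceq K_g$.
\begin{enumerate}
\item If $g=o(n)$ and $E(x)=O(uK_g(x))$, then $[v^n]G_0(v)E(\psi(v))=o(\Omega(n,g))$.
\item If $g\asymp n$ and $E(x)\ge cK_g(x)$, then $[v^n]E(\psi(v))\ge c'\Omega(n,g)$ for some $c'>0$ and all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_m(k)=r^kx^{-m}[v^k]\psi(v)^m$. This is the $m$-fold convolution of the probability distribution $p_1$. Let $p_m^*=\max_kp_m(k)$.

(i) We have $\delta_v(G_0\psi^m)=(\psi\,\delta_vG_0+mG_0\,\delta_v\psi)\psi^{m-1}$. Since $\psi'(\rho)$ and $G_0'(\rho)$ are finite,
\[r^n[v^n]G_0\psi^m\le C\,\frac mn\,x^mp_{m-1}^*.\]
The left-hand side vanishes for $m>n$. As $r\to\rho$, the distribution $p_1$ converges to an aperiodic distribution of infinite variance. Truncating the sum in
\[1-\frac{|\psi(re^{iy})|^2}{x^2}=\sum_{j,k}p_1(j)p_1(k)\big(1-\cos((j-k)y)\big),\]
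we find for every $D$ a $y_0>0$ such that $|\psi(re^{iy})|/x\le e^{-Dy^2}$ for $|y|\le y_0$ and large $n$. For $y_0\le|y|\le\pi$ this quotient is at most some $\vartheta_D<1$. Fourier inversion gives $p_m^*\le(Dm)^{-1/2}+\vartheta_D^m$. As $D$ is arbitrary, $\max_{m\le n}mp_{m-1}^*=o(\sqrt n)$. Thus $r^n[v^n]G_0E(\psi)=o(n^{-1/2})E(x)$, and \eqref{eq:orders} proves (i).

(ii) Now $r$ stays in a compact subset of $(0,\rho)$. Let $\mu$ be the mean of $p_1$. With $\phi_*$ as in the proof of Lemma~\ref{lem:saddle}, equation \eqref{eq:saddle} reads $2g\phi_*'(\log x)=n/\mu$. By \eqref{eq:Forder} and Taylor's formula,
\[K_g\big(xe^{\pm1/\sqrt n}\big)=O\big(e^{\pm\sqrt n/\mu}K_g(x)\big).\]
Markov's inequality therefore gives a constant $D$ such that the sizes $m$ with $|m-n/\mu|>D\sqrt n$ contribute at most $\frac c2K_g(x)$ to $K_g(x)$. For all other $m$, the local central limit theorem gives $p_m(n)\ge c''/\sqrt n$. Hence $r^n[v^n]E(\psi)\ge\frac12cc''K_g(x)/\sqrt n$, and \eqref{eq:orders} proves (ii).
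\end{proof}

The series $G_0C_g$ counts the graphs that consist of one component of genus $g$ and of planar components. All other graphs are negligible.

\begin{lem}\label{lem:rest}
We have $[v^n]\big(G_g(v)-G_0(v)C_g(v)\big)=o(\Omega(n,g))$.
\end{lem}

\begin{proof}
By additivity of the genus,
\[G_g=G_0\Big(1+\sum_{j=1}^g(C_j+W_j)\Big),\qquad
W_j=\sum_{k\ge2}\frac1{k!}\sum_{\substack{h_1+\dots+h_k=j\\h_i\ge1}}C_{h_1}\cdots C_{h_k}.\]
Propositions~\ref{prop:sandwich} and~\ref{prop:F} give $C_h(r)\le F_h(z)\le Cf_hA^{3/2-2h}$ for all $h\ge1$. Here we have given up a factor $A^{1/2}$ in order to cover the logarithm in $F_1$. Since $A$ is bounded, repeated use of \eqref{eq:conv2} yields
\[W_j(r)\le\sum_{k\ge2}\frac{C^k}{k!}\,\frac{f_j}{j^2}A^{3k/2-2j}=O\br{f_jj^{-2}A^{3-2j}}.\]
The terms with $j<g$, together with the term $1$, add up to $O(f_{g-1}A^{7/2-2g})$. By \eqref{eq:Forder},
\[r^n[v^n](G_g-G_0C_g)\le G_g(r)-G_0(r)C_g(r)=O\br{Ag^{-2}K_g(x)}.\]
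Finally, $A\asymp u^{5/2}$, and $r^n\Omega(n,g)\asymp u^2g^{-1/2}K_g(x)$ by \eqref{eq:orders}.
\end{proof}

\subsection{Proofs of Theorems~\ref{main1} and~\ref{main4}}

Lemmas~\ref{lem:saddle} and~\ref{lem:rest} and Proposition~\ref{prop:sandwich} give
\[\frac{a_g(n)}{(2n)!}\le\tfrac12[v^n]G_0K_g(\psi)+o(\Omega(n,g))=(1+o(1))\tfrac12G_0(r)\,\Omega(n,g).\]
In the other direction, $a_g(n)/(2n)!\ge\frac12[v^n]G_0R_g(\psi)$. By passing to subsequences we may assume that $g/n$ converges.

If the limit is $0$, then $r\to\rho$. By Proposition~\ref{prop:random}(i), the series $E=K_g-R_g$ satisfies the hypothesis of Lemma~\ref{lem:transfer}(i). So the lower bound matches the upper bound. If the limit is positive, then by Proposition~\ref{prop:random}(ii) the series $E=R_g$ satisfies the hypothesis of Lemma~\ref{lem:transfer}(ii). So the lower bound has order $\Omega(n,g)$. This proves Theorem~\ref{main1}.

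Theorem~\ref{main4} follows from Theorem~\ref{main1}(ii) and Lemma~\ref{lem:rest}.\qed

\subsection{Proof of Theorem~\ref{main2}}

We first compute the constant $b$ in \eqref{eq:Azeta}. Expanding \eqref{eq:dv} at $t=1/4$ gives
\[\frac{\mathrm d\log v}{\mathrm dt}=k_0u\br{1+\tfrac{551}{597}u+O(u^2)},\qquad
k_0=\frac{796}{237}\cdot\frac{q(\rho)}{1+\varepsilon\rho-\frac12\varepsilon^2\rho^2}.\]
Hence $\zeta=\frac18k_0u^2\br{1+\frac23\cdot\frac{551}{597}u+O(u^2)}$. Comparison with \eqref{eq:Au} shows that
\[b=\br{\frac{10}7-\frac56\cdot\frac{551}{597}}\sqrt{\frac8{k_0}}>0.\]
We put $c_\varepsilon=\sqrt{10}\,b$.

Let $g\to\infty$ with $g=o(n)$, and let $\eta_0=5g/(2n)$. By \eqref{eq:saddle} and \eqref{eq:Azeta}, $\eta=\log(\rho/r)$ satisfies $\eta=\eta_0(1+O(\eta_0^{1/2}))$. The function $n\eta-\frac52g\log\eta$ is stationary at $\eta_0$. Therefore
\[A^{-2g}r^{-n}=A_0^{-2g}(e/\eta_0)^{5g/2}\rho^{-n}\exp\br{-2bg\eta_0^{1/2}+O(g\eta_0)}.\]
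Moreover, $tu^{-5/4}A^{5/2}\phi''(\log r)^{-1/2}$ is asymptotic to a constant multiple of $\eta_0^{7/2}$. Since $2bg\eta_0^{1/2}=c_\varepsilon g^{3/2}n^{-1/2}$, Theorem~\ref{main1}(i) gives the claimed formula, with $\rho^{-1/2}$ in place of $\gamma$ and some number $d_g'$, depending only on $g$, in place of $d_g$.

Now let $n\ge g^4$ grow so quickly in terms of $g$ that the error in \eqref{eq:fixed} tends to $0$. Both formulas apply to every such sequence, so $\gamma=\rho^{-1/2}$ and $d_g'\sim d_g$. This settles the case $g\to\infty$. For bounded $g$ the claim follows from \eqref{eq:fixed}, and the general case follows by taking subsequences.\qed

\appendix
\section{Proof of Proposition~\ref{prop:F}}

We rely on two published results. The first is the recurrence of Goulden and Jackson \cite{GJ}, in the form stated in \cite{louf}: for $n\ge1$,
\begin{multline}\label{eq:GJ}
(n+1)\tau(n,g)=4n(3n-2)(3n-4)\tau(n-2,g-1)+4(3n-1)\tau(n-1,g)\\
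+4\sum_{\substack{i+j=n-2\\g_1+g_2=g}}(3i+2)(3j+2)\tau(i,g_1)\tau(j,g_2)+2\cdot\mathbf 1_{n=g=1},
\end{multline}
where $\tau$ vanishes if an argument is negative. The second concerns the sequence
\begin{equation}\label{eq:PI}
\nu_1=\frac1{48},\qquad\nu_g=\frac{(5g-6)(5g-4)}{48}\,\nu_{g-1}+\frac12\sum_{h=1}^{g-1}\nu_h\nu_{g-h}.
\end{equation}
By \cite{kapaev} and \cite[Appendix~A]{GLM} (see also \cite[Section~1.4]{GM}, where $u_g=-\nu_g$),
\begin{equation}\label{eq:stokes}
\nu_g\sim\frac{3^{1/4}}{2\pi^{3/2}}\,\Gamma(2g-\tfrac12)\br{\frac{8\sqrt3}5}^{1/2-2g}.
\end{equation}

We first show that $A$ can serve as the independent variable. Let $\mathbb D=\{|t|<1/4\}\setminus(-1/4,0]$.

\begin{lem}\label{lem:inverse}
The inverse of $A\colon(0,1/4)\to(0,\infty)$ extends to a holomorphic map $\C\setminus(-\infty,0]\to\mathbb D$. We have $t\sim1/(6A)$ as $A\to\infty$. Near $A=0$, $u$ is an analytic function of $A^{2/5}$ with a simple zero.
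\end{lem}

\begin{proof}
Consider $A$ on the lower half of the disc $|t|\le1/4$. It is real on $(0,1/4]$. On the arc $t=e^{-i\vartheta}/4$, $0<\vartheta\le\pi$, the argument of $\mathrm dA/\mathrm d\vartheta$ is $5\pi/4+\vartheta/4$, so $\operatorname{Im}A$ decreases. On $[-1/4,0)$, $\operatorname{Im}A$ is constant. Thus $\operatorname{Im}A\le0$ on the boundary, apart from the point $0$, near which $A\sim1/(6t)$.

It follows that $A$ maps the subset of the half-disc where $\operatorname{Im}A>0$ properly to the upper half-plane. As $A'\ne0$, every component of this subset is mapped conformally onto the half-plane. As $A'<0$ on $(0,1/4)$, one component borders that whole interval. We invert $A$ on this component and reflect. Since $A$ is bounded away from $t=0$, we have $t\to0$ as $A\to\infty$. The last claim follows from \eqref{eq:Au} and the identity theorem.
\end{proof}

Next we turn \eqref{eq:GJ} into a differential equation. We abbreviate
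\[\delta=\delta_z=\frac{t(1+8t)}{u}\,\frac{\mathrm d}{\mathrm dt}.\]

\begin{lem}\label{lem:ode}
The formulas \eqref{eq:small} hold, and for $g\ge2$
\begin{multline}\label{eq:ode}
\br{t\frac{\mathrm d}{\mathrm dt}+\frac1{1+8t}}T_g=36z^2\Big((\delta+2)(\delta+\tfrac43)(\delta+\tfrac23)T_{g-1}\\
+\sum_{h=1}^{g-1}(\delta+\tfrac23)T_h\cdot(\delta+\tfrac23)T_{g-h}\Big).
\end{multline}
For $g\ge1$, the function $T_g$ is holomorphic in $\mathbb D$ and at $t=0$, where it is $O(t^{2g-1})$. As $u\to0$ with $|\arg u|\le\vartheta<\pi/2$,
\begin{equation}\label{eq:lead}
T_g=c_gu^{3-5g}(1+O(u)),\qquad c_g=\frac{2\cdot108^g\,\nu_g}{3(5g-3)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde T_0=T_0-1/(2z)$, and let $\tilde T_g=T_g$ for $g\ge1$. Put $\Phi_g=(3\delta+2)\tilde T_g$ and $\Phi_{-1}=0$. Then \eqref{eq:GJ} reads
\begin{equation}\label{eq:GJ2}
(\delta+1)\tilde T_g=4z^2\Big((\delta+2)(3\delta+4)\Phi_{g-1}+\sum_{h=0}^g\Phi_h\Phi_{g-h}\Big).
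\end{equation}
The function $-(1+2t)(1+8t)/(2t)$ is a Laurent series in $z$ that starts with $-1/(2z)$. Substituting it for $\tilde T_0$ gives $\Phi_0=(1+8t)^2/(2t)$, and both sides of \eqref{eq:GJ2} become $1+8t$. So it equals $\tilde T_0$.

For $g\ge1$ we move $8z^2\Phi_0\Phi_g=\frac{4t}{1+8t}\Phi_g$ to the left-hand side, which becomes
\[\br{t\frac{\mathrm d}{\mathrm dt}+\frac1{1+8t}}T_g=(1+8t)\frac{\mathrm d}{\mathrm dt}\br{\frac{t\,T_g}{1+8t}}.\]
For $g\ge2$ this gives \eqref{eq:ode}. For $g=1$ the right-hand side is $2t(1+8t)u^{-3}$. Hence $T_1=t(1+8t)u^{-2}$ and $F_1=-\frac1{24}\log u$.

Each $T_g$ is thus obtained from its predecessors by differentiation and one integration, so it is holomorphic in $\mathbb D$ and at $0$. Euler's formula gives $\tau(n,g)=0$ for $n<2g-1$. The form of \eqref{eq:lead} follows by induction, since Cauchy's estimates allow us to differentiate it in slightly smaller sectors. Near $u=0$ we have $36z^2\to1/12$ and $\delta u^{-k}=3ku^{-k-2}(1+O(u))$. So the numbers $b_g=(5g-3)c_g$ satisfy
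\[b_1=\tfrac32,\qquad b_g=\tfrac94(5g-6)(5g-4)b_{g-1}+\tfrac34\sum_{h=1}^{g-1}b_hb_{g-h}.\]
Comparison with \eqref{eq:PI} gives $b_g=\frac23108^g\nu_g$.
\end{proof}

We now introduce norms for which differentiation loses nothing. Let $\partial=-\mathrm d/\mathrm dA$. For $\alpha>0$, let $\B_\alpha$ be the space of functions
\[Y(A)=\int_0^\infty e^{-Ap}\,\widehat Y(p)\dd p\]
such that $\widehat Y$ is holomorphic on the sector $|\arg p|\le\pi/4$, $p\neq0$, and
\[\|Y\|_\alpha:=\Gamma(\alpha)\sup_{|\arg p|\le\pi/4}|p|^{1-\alpha}|\widehat Y(p)|<\infty.\]

\begin{lem}\label{lem:norm}
Let $Y\in\B_\alpha$ and $Z\in\B_{\alpha'}$.
\begin{enumerate}
\item $\|\partial Y\|_{\alpha+1}=\alpha\|Y\|_\alpha$ and $\|YZ\|_{\alpha+\alpha'}\le\|Y\|_\alpha\|Z\|_{\alpha'}$.
\item $|Y(A)|\le\|Y\|_\alpha\ang A^{-\alpha}$ for $|\arg A|<3\pi/4$.
\item Every function that is holomorphic in $\C\setminus(-\infty,0]$ and is $O(|A|^{-\alpha})$ throughout $|\arg A|\le7\pi/8$ belongs to $\B_\alpha$.
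\end{enumerate}
\end{lem}

\begin{proof}
The operator $\partial$ multiplies $\widehat Y$ by $p$. Products correspond to convolutions, which are bounded by a beta integral. This gives (i). For (ii), rotate the ray of integration as close to $\arg p=-\arg A$ as the sector permits. For (iii), use the inversion formula $\widehat Y(p)=\frac1{2\pi i}\int e^{Ap}Y(A)\dd A$ along the rays $\arg A=\pm7\pi/8$, $|A|\ge1/|p|$, joined by an arc of radius $1/|p|$. On the rays $\operatorname{Re}(Ap)\le-c|Ap|$, so the integral is $O(|p|^{\alpha-1})$.
\end{proof}

Put
\[\alpha_g=2g-\tfrac32,\qquad\lambda=\frac{(1+8t)u^{1/2}}{6t},\qquad\mu=(1+8t)u^{-3/4},\qquad w=tu^{-5/4},\]
and let $Y_g=T_g/\mu$. Then $\delta=\lambda\partial$, $\mu/\lambda=6w$, and $\partial F_g=wY_g$. The three lemmas above show that $w\in\B_{1/2}$, and that for each $g\ge1$
\begin{equation}\label{eq:apriori}
Y_g\in\B_{\alpha_g},\qquad Y_g-\kappa_g\Gamma(\alpha_g)A^{-\alpha_g}\in\B_{\alpha_g-2/5},\qquad\text{where }\kappa_g=\frac{c_g(4/15)^{\alpha_g}}{3\Gamma(\alpha_g)}.
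\end{equation}
Since $108\,(4/15)^2=(8\sqrt3/5)^2$, it follows from \eqref{eq:stokes} and \eqref{eq:lead} that $\kappa_g\to(2\pi^3)^{-1/2}=\kappa$.

\begin{lem}\label{lem:step}
We have $\|Y_g\|_{\alpha_g}=O(\Gamma(\alpha_g))$ and $\|Y_g-\partial^2Y_{g-1}\|_{\alpha_g}=O(g^{-2}\Gamma(\alpha_g))$.
\end{lem}

\begin{proof}
For $j=1,2,3$ let $\ell_j=\partial\log(\mu\lambda^{j-1}z^{2j/3})$, so that
\[(\delta+\tfrac{2j}3)(\mu\lambda^{j-1}Y)=\mu\lambda^j(\partial+\ell_j)Y.\]
Each $\ell_j$ is a linear combination of $\partial\log t$, $\partial\log u$, and $\partial\log(1+8t)$. By Lemma~\ref{lem:inverse} these are $O(1/|A|)$ for $|\arg A|\le7\pi/8$, so $\ell_j\in\B_1$. Both $\mu^3\lambda^3z^4$ and $\mu t/(1+8t)$ are constant multiples of $tu^{-3/4}$. Hence
\[\ell:=\ell_1+\ell_2+\ell_3=\partial\log\frac{\mu t}{1+8t}.\]
We also have $t\,\mathrm d/\mathrm dt=36z^2\lambda^3\partial$. Dividing \eqref{eq:ode} by $36z^2\lambda^3\mu$ therefore gives
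\[(\partial+\ell)Y_g=(\partial+\ell_3)(\partial+\ell_2)(\partial+\ell_1)Y_{g-1}+6w\sum_{h=1}^{g-1}(\partial+\ell_1)Y_h\cdot(\partial+\ell_1)Y_{g-h}.\]
The operator of order three equals $(\partial+\ell)\partial^2+e_2\partial+e_3$ with $e_2\in\B_2$ and $e_3\in\B_3$. So $Z_g=Y_g-\partial^2Y_{g-1}$ satisfies
\[(\partial+\ell)Z_g=e_2\,\partial Y_{g-1}+e_3Y_{g-1}+6w\sum_{h=1}^{g-1}(\partial+\ell_1)Y_h\cdot(\partial+\ell_1)Y_{g-h}.\]

All terms lie in $\B_{\alpha_g+1}$. The norm of the left-hand side is at least $(\alpha_g-\|\ell\|_1)\|Z_g\|_{\alpha_g}$. Let $y_g=\|Y_g\|_{\alpha_g}/\Gamma(\alpha_g)$, which is finite by \eqref{eq:apriori}. The first two terms on the right have norm $O(\Gamma(2g-\frac52)y_{g-1})$, so they are absorbed by the bound for the term $h=1$. For large $g$ we obtain
\begin{equation}\label{eq:rec}
\begin{split}
y_g-y_{g-1}\le\frac{\|Z_g\|_{\alpha_g}}{\Gamma(\alpha_g)}
&\le C\sum_{1\le h\le g/2}\frac{\Gamma(2h-\frac12)\Gamma(2g-2h-\frac12)}{\Gamma(2g-\frac12)}\,y_hy_{g-h}\\
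&\le2C\sum_{1\le h\le g/2}\br{\frac hg}^{2h}y_hy_{g-h}.
\end{split}
\end{equation}
The last step uses $\Gamma(2h-\frac12)\le(2h-1)!\le h^{2h}$ and $\Gamma(2g-\frac12)/\Gamma(2g-2h-\frac12)\ge g^{2h}/2$.

Comparison with the Catalan recurrence shows that $y_g=O(R^g)$ for some $R>1$. Let $R'=\max\{1,R/2\}$ and $\bar y_g=\max_{j\le g}y_jR'^{-j}$. Then $y_hR'^{-h}=O(2^h)$, and \eqref{eq:rec} gives
\[\bar y_g\le\bar y_{g-1}\Big(1+C\sum_{1\le h\le g/2}2^h(h/g)^{2h}\Big)=\bar y_{g-1}\br{1+O(g^{-2})}.\]
So $\bar y_g$ is bounded, that is, $y_g=O(R'^g)$. After finitely many repetitions we reach $y_g=O(1)$. Inserting this into \eqref{eq:rec} gives the bound on $Z_g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
The statements on analyticity and the formulas \eqref{eq:small} follow from Lemmas~\ref{lem:inverse} and~\ref{lem:ode}.

(i) Fix $k\ge1$. For $g>k$ we have
\[Y_g=\partial^{2(g-k)}Y_k+\sum_{j=k+1}^g\partial^{2(g-j)}Z_j.\]
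By Lemmas~\ref{lem:norm}(i) and~\ref{lem:step}, the sum has norm $O(\Gamma(\alpha_g)/k)$ in $\B_{\alpha_g}$. By \eqref{eq:apriori}, the first term differs from $\kappa_k\Gamma(\alpha_g)A^{-\alpha_g}$ by a function of norm at most $C_k\Gamma(\alpha_g-\frac25)$ in $\B_{\alpha_g-2/5}$. Lemma~\ref{lem:norm}(ii) gives
\begin{gather*}
\big|Y_g-\kappa\Gamma(\alpha_g)A^{-\alpha_g}\big|\le C\,\Gamma(\alpha_g)\ang A^{-\alpha_g}\Delta,\\
\text{where}\quad\Delta=|\kappa_k-\kappa|+1/k+C_k(|A|/g)^{2/5}.
\end{gather*}
Let $\tilde F_g=\kappa\Gamma(\alpha_g-1)wA^{1-\alpha_g}$ be the claimed main term. For $|\arg A|\le2\pi/3$ we have $\ang A\asymp|A|$, $w=O(|A|^{-1/2})$, and $\partial w=O(|A|^{-3/2})$. As $\partial F_g=wY_g$ and $1/g\le\Delta$, this yields
\[|\partial(F_g-\tilde F_g)|\le C\,\Gamma(\alpha_g)\ang A^{-\alpha_g-1/2}\Delta.\]
Both $F_g$ and $\tilde F_g$ vanish at $A=\infty$. Integrating along the ray through $A$, we get
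\[|F_g-\tilde F_g|\le C\,\Gamma(\alpha_g-1)\ang A^{2-2g}\Delta.\]
Now let first $g$ and then $k$ tend to infinity.

(ii) By Lemmas~\ref{lem:norm} and~\ref{lem:step}, $\partial^iY_g=O(\Gamma(\alpha_g+i)A^{-\alpha_g-i})$ for $A>0$. For $j=0$ we integrate $\partial F_g=wY_g$. For $j\ge1$ we have $6\delta^jF_g=(\lambda\partial)^{j-1}(\mu Y_g)$. For $0<A\le A_{\max}$, Lemma~\ref{lem:inverse} gives $\partial^i\lambda=O(A^{1/5-i})$, $\partial^i\mu=O(A^{-3/10-i})$, and $u^{1/2}\asymp A^{1/5}$. The claim follows from the product rule.
\end{proof}

\end{document}
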